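\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tN}{\widetilde N}
\title{Triangles in $C_5$-free graphs and finite planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $ex(n,K_3,C_5)$ be the largest number of triangles in an $n$-vertex graph with no cycle of length five. This number was recently shown to be $(1+o(1))(n/3)^{3/2}$. We determine it exactly for infinitely many $n$, together with all extremal graphs, and find its second order term for almost all $n$. The main results are:\\
(i) $ex(3(q^2+q+1),K_3,C_5)=(q+1)(q^2+q+1)$ and $ex(3q^2+q,K_3,C_5)=q^3+q^2$ for every large prime power $q$,\\
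(ii) $ex(n,K_3,C_5)\le (n/3)^{3/2}+n/6$ for every large $n$, and\\
(iii) $ex(n,K_3,C_5)=(n/3)^{3/2}+n/6-O(n^{0.56})$ for almost all $n$.

The extremal graphs in (i) are those obtained from projective and affine planes by a construction of Bollob\'as and Gy\H{o}ri. The proofs rest on a stability result and on counting paths of length two.
\end{abstract}

\section{Introduction}

The generalized Tur\'an number $ex(n,T,H)$ is the largest number of copies of a graph $T$ that an $n$-vertex graph can have if it does not contain $H$. Its systematic study was begun by Alon and Shikhelman \cite{AS}. Here we consider the pair $T=K_3$, $H=C_5$, which is the subject of the first of the three main results of that paper.

This case goes back to Bollob\'as and Gy\H{o}ri \cite{BG}, whose bounds are
\begin{equation}\label{eBG}
(1+o(1))\frac{1}{3\sqrt3}n^{3/2}\le ex(n,K_3,C_5)\le(1+o(1))\frac54n^{3/2}.
\end{equation}
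The constant $5/4$ was lowered to $\sqrt3/2$ in \cite{AS}, to $1/(2\sqrt2)$ in \cite{EMSG}, to below $1/(3\sqrt2)$ in \cite{EM} and to $1/(2\sqrt6)$ in \cite{LHL}. Very recently Gao, He and Yang \cite{GHY}, and Cui, Gy\H{o}ri, Zhang and Zhu \cite{CGZZ}, closed the gap, showing that
\begin{equation}\label{easym}
ex(n,K_3,C_5)=(n/3)^{3/2}+o(n^{3/2}).
\end{equation}

We prove that the construction behind the lower bound in (\ref{eBG}) is exactly optimal. It can be described as follows.

\begin{definition}
A partial linear space is a $C_4$-free bipartite graph whose two vertex classes are called points and lines, and whose edges are called incidences. Its double is obtained by replacing each point by two adjacent vertices, both joined to all lines incident with that point.
\end{definition}

A double is $C_5$-free and has one triangle for each incidence. If there are $m$ points and $\ell$ lines, it has $2m+\ell$ vertices.

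\begin{theorem}\label{texact}
The following holds for every sufficiently large integer $q$.

\noindent (i) A $C_5$-free graph on $3(q^2+q+1)$ vertices has at most $(q+1)(q^2+q+1)$ triangles, with equality if and only if it is the double of a projective plane of order $q$.

\noindent (ii) A $C_5$-free graph on $3q^2+q$ vertices has at most $q^3+q^2$ triangles, with equality if and only if it is the double of an affine plane of order $q$.
\end{theorem}

Both bounds are thus attained when $q$ is a prime power. Exact results of this kind were proved by F\"uredi \cite{Fu} for the number of edges in $C_4$-free graphs, and by Keevash, Sudakov and Verstra\"ete \cite{KSV} when a sufficiently long odd cycle is forbidden as well.

The next theorem concerns general $n$. Put
$$\Lambda(n)=(n/3)^{3/2}+n/6.$$

\begin{theorem}\label{tall}
(i) $ex(n,K_3,C_5)\le\Lambda(n)-(\frac5{24}-o(1))\sqrt{n/3}$, and the constant $\frac5{24}$ is best possible.

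\noindent (ii) $ex(n,K_3,C_5)\ge\Lambda(n)-O(n^{1.025})$ for all $n$, and $ex(n,K_3,C_5)\ge\Lambda(n)-O(n^{0.56})$ for all $n$ in a set of density one.
\end{theorem}

The upper bounds follow from a structural statement that holds for all large $n$.

\begin{theorem}\label{tstruct}
Let $n$ be sufficiently large, and let $G$ be a $C_5$-free graph on $n$ vertices with at least $\Lambda(n)-\frac14\sqrt n$ triangles. After deleting the edges that lie in no triangle, $G$ is the double of a partial linear space with $(\frac13+o(1))n$ points.
\end{theorem}

The constant $\frac14$ cannot be replaced by $0.41$, see Remark \ref{rgadget}. On the way we prove the following stability result, which contains (\ref{easym}).

\begin{proposition}\label{pstab}
If a $C_5$-free graph on $n$ vertices has at least $(1-o(1))(n/3)^{3/2}$ triangles, then it has $(1+o(1))(n/3)^{3/2}$ triangles, and all but $o(n^{3/2})$ of them lie in a single double of a partial linear space contained in the graph.
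\end{proposition}

The proof of this proposition follows the plan of \cite{GHY}, which is to make an auxiliary graph bipartite and then to apply H\"older's inequality. The bipartition in \cite{GHY} is obtained for a hypothetical counterexample to (\ref{easym}), and we need one for nearly extremal graphs. We get it by letting a triangle that has lost a vertex keep part of its weight, which raises the minimum degree we may assume. The results of \cite{GHY} and \cite{CGZZ} are not assumed.

Section 2 collects the local properties of $C_5$-free graphs. Proposition \ref{pstab} is proved in Section 3 and Theorem \ref{tstruct} in Section 4. In Section 5 we deduce Theorems \ref{texact} and \ref{tall}, and Section 6 lists some remarks and open problems.

\section{Books and paths of length two}

Throughout, $k=\sqrt{n/3}$, so that $\Lambda(n)=k^3+k^2/2$. We write $t(G)$ for the number of triangles in $G$, $t(v)$ for the number of those containing $v$, and $d_S(v)$ for the number of neighbors of $v$ in $S$. The numbers of edges inside $S$ and between $S$ and $S'$ are $e(S)$ and $e(S,S')$. Asymptotic notation refers to a sequence of graphs whose orders tend to infinity. Error terms are uniform in the vertices and sets involved, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

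In Sections 2--4, $G$ is a $C_5$-free graph in which every edge lies in a triangle. This loses nothing, as other edges can be deleted. A $2$-walk $vuw$ is \emph{degenerate} if $w=v$ or $vw$ is an edge of $G$. Let $p(v,w)$ be the number of nondegenerate $2$-walks from $v$ to $w$. The facts about $G$ in this section are essentially those of \cite{EMSG,EM}.

\begin{lemma}\label{lbasic}
(i) $t(v)\le d(v)$, and at most $3d(v)$ degenerate $2$-walks start at $v$.

\noindent (ii) $p(v,w)\le2$, and if equality holds then the two middle vertices are adjacent.

\noindent (iii) Let $xy$ be an edge. If $p(x,w)$ and $p(y,w)$ are both positive, then both equal $1$ and the two walks have the same middle vertex. In particular, $p(x,w)+p(y,w)\le2$ for all $w$.

\noindent (iv) $e(S)=O(|S|^{3/2})$ for every set of vertices $S$.
\end{lemma}

\begin{proof}
(i) The neighborhood of $v$ spans no path with three edges, so its components are stars and triangles. The number of degenerate walks from $v$ is $d(v)+2t(v)$.

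(ii) Let $vxw$ be nondegenerate and let $vxs$ be a triangle. If $vyw$ is another $2$-walk then $y=s$, as otherwise $vsxwy$ is a $5$-cycle.

(iii) Nondegenerate walks $xaw$ and $ybw$ with $a\ne b$ give the $5$-cycle $xawby$.

(iv) The argument for (i) applies to $G[S]$, so $\sum_{v\in S}d_S(v)^2\le2|S|^2+6e(S)$. Now use the Cauchy--Schwarz inequality.
\end{proof}

An edge of a $K_4$ lies in no triangle outside this $K_4$, so the copies of $K_4$ are edge-disjoint. Conlon, Fox, Sudakov and Zhao \cite[Corollary 1.4]{CFSZ} proved that every $C_5$-free graph on $n$ vertices can be made triangle-free by deleting $o(n^{3/2})$ edges. Hence only $o(n^{3/2})$ triangles lie in copies of $K_4$.

In a triangle $abc$ lying in no $K_4$, at most one edge belongs to a second triangle, since further triangles $abx$ and $acy$ would give the $5$-cycle $axbcy$. Call this edge the \emph{spine} of the triangle, choosing any of the three edges if there is none. The opposite vertex is a \emph{page} of the spine, and the other two edges are \emph{spokes}. We direct each spoke away from its page. A spoke lies in exactly one triangle, so distinct spines at a vertex have disjoint sets of pages. An edge lying in at least three triangles is the spine of each of them.

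A \emph{spoke graph} is any subgraph $H$ of $G$ all of whose edges are spokes. An edge of $H$ is \emph{paired} if the other spoke of its triangle is also in $H$, and \emph{single} otherwise. The \emph{weight} $\mu(H)$ is the number of paired edges plus $\frac23$ times the number of single edges.

\begin{lemma}\label{lspoke}
A spoke graph $H$ has no closed walk of length $5$, and at most $2d_H(v)$ of its $2$-walks from $v$ are degenerate. If two nondegenerate $2$-walks of $H$ join $v$ to $w$, then their four edges are paired and are directed away from $v$ and $w$.
\end{lemma}

\begin{proof}
No spine is a spoke, so $H$ has neither triangles nor $5$-cycles. A spoke $vu$ lies in one triangle, so it starts at most two degenerate walks. In the last statement, Lemma \ref{lbasic}(ii) shows that the two middle vertices form a spine with pages $v$ and $w$.
\end{proof}

\section{The nearly extremal case}

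Put $c_0=\frac2{3\sqrt3}=0.3849\ldots$ In the first two subsections, degrees and neighbors refer to a spoke graph $H$, and $\Delta$ is its maximum degree.

\subsection{Finding a bipartition}

Let $f(v)=d^-(v)+d^+(v)/\sqrt2$, where $d^-$ and $d^+$ denote indegree and outdegree. The use of regular partitions in problems of this type goes back to \cite{AKSV,CFSZ}, and we construct the partition from eigenvectors as in \cite{GHY}.

\begin{lemma}\label{lnear}
Let $H$ be a spoke graph with $n$ vertices and at least $(c_0-o(1))n^{3/2}$ edges, in which $f(v)\ge0.4\sqrt n$ for all $v$. Then $\Delta=O(\sqrt n)$, and $H$ can be made bipartite by deleting $o(n^{3/2})$ edges.
\end{lemma}

\begin{proof}
Counting $2$-walks from $v$ gives $0.4\sqrt n\,d(v)\le2n+2d(v)$, so $\Delta=O(\sqrt n)$. Let $A$ be the adjacency matrix of the undirected graph $H$. By Lemmas \ref{lbasic}(ii) and \ref{lspoke}, every row of $A^2$ has Euclidean norm $O(\sqrt n)$. Thus $\tr A^4=\|A^2\|_F^2=O(n^2)$, while $\tr A^5=0$.

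Fix a small $\epsilon>0$. Only $O(\epsilon^{-4})$ vectors $\xi$ in an orthonormal eigenbasis of $A$ have an eigenvalue $\lambda$ with $|\lambda|>\epsilon\sqrt n$. Their entries are $O(\epsilon^{-2}n^{-1/2})$, since $\xi=\lambda^{-2}A^2\xi$. Given $\epsilon'>0$, we can therefore partition the vertices into parts $V_1,\ldots,V_K$, with $K$ bounded in terms of $\epsilon,\epsilon'$, so that each of these vectors varies by at most $\epsilon'n^{-1/2}$ on each part. Let $\Pi$ be the orthogonal projection that averages over the parts. For a suitable $\epsilon'=\epsilon'(\epsilon)$ we have, in operator norm,
$$\|(I-\Pi)A\|\le\epsilon\sqrt n+O(\epsilon^{-4})\Delta\epsilon'\le2\epsilon\sqrt n.$$
The matrix $P=A\Pi A$ has entries $P(y,u)=\sum_id_{V_i}(y)d_{V_i}(u)/|V_i|\ge0$, and
$$\tr A^5-\tr(PAP)=\tr\big((I-\Pi)A\cdot A^2\cdot A^2\big)+\tr\big(\Pi A^2\cdot A(I-\Pi)\cdot A^2\big).$$
Each trace on the right is at most $\|(I-\Pi)A\|\,\|A^2\|_F^2$ in absolute value. Hence
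\begin{equation}\label{etheta}
\sum_y\Theta(y)=O(\epsilon n^{5/2}),\qquad\mbox{where}\quad\Theta(y)=\sum_{uv\in E(H)}P(y,u)P(y,v).
\end{equation}

Let $\gamma=10^{-4}$, and let $\tN(v)$ be the union of the parts $V_i$ with $d_{V_i}(v)\ge\gamma|V_i|/\sqrt n$. At most $\gamma\sqrt n$ neighbors of $v$ lie outside $\tN(v)$. Call $v$ \emph{thin} if $f(v)>|\tN(v)|^{1/2}+2\gamma\sqrt n$. We claim that there are $o(n)$ thin vertices.

Put $F(v,u)=1$ if $u\to v$, $F(v,u)=1/\sqrt2$ if $v\to u$, and $F(v,u)=0$ otherwise, so that $f(v)=\sum_uF(v,u)$. By Lemma \ref{lspoke}, $\sum_uF(v,u)F(w,u)\le1$ whenever $v,w$ are distinct and nonadjacent in $G$. Fix a union of parts $Q$, and let $S$ be the set of thin vertices with $\tN(v)=Q$. By Cauchy--Schwarz,
$$|S|\big(|Q|^{1/2}+\gamma\sqrt n\big)\le\sum_{u\in Q}\sum_{v\in S}F(v,u)\le|Q|^{1/2}\big(|S|^2+2\Delta|S|\big)^{1/2}\le|Q|^{1/2}(|S|+\Delta).$$
Thus $|S|\le\Delta/\gamma$. There are $2^K$ choices of $Q$, which proves the claim. Note that a vertex that is not thin satisfies $|\tN(v)|\ge f(v)^2-5\gamma n$.

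Next, by the definition of $f$,
$$n=\sum_{u\to v}\Big(\frac1{f(v)}+\frac1{\sqrt2f(u)}\Big).$$
By H\"older's inequality the square of each summand is at least $(1+2^{-1/3})^3/(f(u)^2+f(v)^2)$, and $(1+2^{-1/3})^3>5.77$. So at most $\sqrt{0.85/5.77}\,n^{3/2}<0.384n^{3/2}$ edges satisfy $f(u)^2+f(v)^2\le0.85n$. This leaves $\Omega(n^{3/2})$ edges with $f(u)^2+f(v)^2>0.85n$ and no thin end. By (\ref{etheta}) and averaging, one of them, $uv$, also satisfies
$$\sum_yP(y,u)P(y,v)=O(\epsilon n),\qquad\Theta(u)+\Theta(v)=O(\epsilon n^{3/2}).$$

Let $Q=\tN(u)\cap\tN(v)$. Both $P(y,u)$ and $P(y,v)$ are at least $\gamma d_Q(y)/\sqrt n$, and $\sum_yd_Q(y)\ge0.4\sqrt n|Q|$. The first estimate and Cauchy--Schwarz thus give $|Q|=O(\sqrt\epsilon\,n)$, and for small $\epsilon$ we get $|\tN(u)\cup\tN(v)|\ge0.848n$.

If $y$ is not thin then $|\tN(y)|\ge0.159n$, so $\tN(y)$ shares at least $0.003n$ vertices with $\tN(u)$ or with $\tN(v)$. Consequently $P(y,u)$ or $P(y,v)$ is at least $0.003\gamma^2$. The vertices with $P(y,u)\ge0.003\gamma^2$ span $O(\Theta(u))=O(\epsilon n^{3/2})$ edges, and the same holds for $v$. The thin vertices meet $o(n^{3/2})$ edges. As $\epsilon$ is arbitrary, the lemma follows.
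\end{proof}

\subsection{Bipartite spoke graphs}

When all edges are paired, the next lemma and its proof are due to Gao, He and Yang \cite[Section 3]{GHY}. We check that their argument accommodates single edges. Define
$$\phi(\alpha)=\begin{cases}\frac4{27}-3\big(\alpha(1-\alpha)-\frac29\big)^2,&\frac12\le\alpha\le\frac23,\\[2pt] \alpha^2(1-\alpha),&\frac23\le\alpha\le1.\end{cases}$$
This continuous function attains its maximum $c_0^2=\frac4{27}$ only at $\alpha=\frac23$.

\begin{lemma}\label{lbip}
Let $H$ be a bipartite spoke graph on $n$ vertices with $\Delta=O(\sqrt n)$, whose classes $U_1,U_2$ have sizes $n_1\le n_2$. Then $\mu=\mu(H)$ satisfies $\mu^3\le\phi(n_2/n)n^3\mu+O(n^4)$.
\end{lemma}

\begin{proof}
Let $b(v)$ be the number of paired edges entering $v$. Put $a=d-b$ and $g=b+\frac23a$, and let $\Sigma=\frac32\sum_{uv\in E(H)}g(u)g(v)$. For an edge $e$ at $v$, let $s_v(e)=1$ if $e$ is paired and enters $v$, and $s_v(e)=\frac23$ otherwise. Then $\sum_{e\ni v}s_v(e)=g(v)$, and the weight of $e=uv$ is at most $(\frac32s_u(e)s_v(e))^{1/3}$. Writing each edge with $u\in U_1$ and $v\in U_2$, H\"older's inequality gives
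\begin{equation}\label{eholder}
\mu^3\le\Sigma\cdot\sum_{e=uv}\frac{s_u(e)}{g(u)}\cdot\sum_{e=uv}\frac{s_v(e)}{g(v)}\le n_1n_2\Sigma.
\end{equation}

Let $e_i=\sum_{v\in U_i}b(v)$, and let $e_0$ be the number of single edges. By Lemmas \ref{lbasic}(iii) and \ref{lspoke}, at most $2n_i+4\Delta$ walks of length two start at the two ends of a spine contained in $U_i$. Summing over the triangles with spine in $U_i$ and both spokes in $H$,
\begin{equation}\label{espine}
\sum_{v\in U_i}b(v)\sum_{u\sim v}d(u)\le(n_i+2\Delta)e_i.
\end{equation}
By Lemma \ref{lspoke}, at most $\frac12\sum_{u\sim v}b(u)$ vertices are reached from $v$ by two nondegenerate walks. So for every $v\in U_i$,
\begin{equation}\label{evertex}
\sum_{u\sim v}\big(d(u)-\tfrac12b(u)\big)\le n_i+2\Delta.
\end{equation}
Now use the identity
$$\tfrac32g(u)g(v)=b(v)d(u)+\tfrac23a(v)\big(d(u)-\tfrac12b(u)\big)+\tfrac23b(u)d(v)-\tfrac16b(u)b(v).$$
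Summing it over the edges, and applying (\ref{espine}), (\ref{evertex}) and $\sum_{v\in U_2}a(v)=e_0+e_1$, we get
$$\Sigma\le n_2e_2+\tfrac23n_2(e_0+e_1)+\tfrac23n_1e_1+O(n^2)=n_2(\mu-e_1)+\tfrac23ne_1+O(n^2).$$
If $n_2\ge\frac23n$, this is at most $n_2\mu+O(n^2)$. Otherwise exchange the two classes and use $e_2\le\mu-e_1$, obtaining also $\Sigma\le n_1e_1+\frac23n(\mu-e_1)+O(n^2)$. The average of the two bounds with weights $3n_2/n-1$ and $3n_1/n-1$ is
$$\Sigma\le\big(\tfrac43n-3n_1n_2/n\big)\mu+O(n^2).$$
In both cases (\ref{eholder}) completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{pstab}}

Call a partition $V(G)=X\cup Z$ \emph{tight} if $|X|=(2+o(1))k^2$, $|Z|=(1+o(1))k^2$ and $e(X,Z)\ge(2-o(1))k^3$.

\begin{lemma}\label{ltight}
If $G$ has $n$ vertices and $t(G)\ge(1-o(1))k^3$, then $t(G)=(1+o(1))k^3$ and $G$ has a tight partition.
\end{lemma}

\begin{proof}
Start with the spanning graph of all spokes. Its weight is $2t(G)-o(n^{3/2})\ge(c_0-o(1))n^{3/2}$. As long as the current graph, on $n'$ vertices, has a vertex with $f(v)<0.4\sqrt{n'}$, delete that vertex. A paired edge entering $v$ costs $1+\frac13$, as its partner becomes single, and any other edge at $v$ costs at most $1$. So the weight drops by at most $\frac43d^-(v)+d^+(v)\le\sqrt2f(v)<0.566\sqrt{n'}$. The final graph $H$, on $n'$ vertices, therefore satisfies
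\begin{equation}\label{edel}
\mu(H)\ge c_0n'^{3/2}+0.007\big(n^{3/2}-n'^{3/2}\big)-o(n^{3/2}).
\end{equation}
By Lemma \ref{lbasic}(iv), $n'=\Omega(n)$. Lemma \ref{lnear} now lets us make $H$ bipartite while keeping (\ref{edel}). Comparing (\ref{edel}) with Lemma \ref{lbip} shows that $n'=(1-o(1))n$, that $\mu(H)=(c_0+o(1))n^{3/2}=(2+o(1))k^3$, and that the larger class has $(\frac23+o(1))n$ vertices. Take this class as $X$. The total weight lost is $o(n^{3/2})$, so $t(G)=(1+o(1))k^3$.
\end{proof}

From now on degrees are taken in $G$.

\begin{lemma}\label{lapprox}
A tight partition has the following properties.

\noindent (i) $\sum_{x\in X}(d_Z(x)-k)^2=o(k^4)$ and $\sum_{z\in Z}(d_X(z)-2k)^2=o(k^4)$.

\noindent (ii) All but $o(n)$ vertices of $X$ are covered by a matching of spines inside $X$, each having $(1+o(1))k$ pages in $Z$.

\noindent (iii) If $Y$ is either class, then $\sum_{w\in Y}p(v,w)\le(2+o(1))k^2$ for every $v\in Y$, and this sum is $(2+o(1))k^2$ for all but $o(n)$ vertices $v\in Y$.
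\end{lemma}

\begin{proof}
By Lemma \ref{lbasic} there are $O(k^3)$ degenerate $2$-walks. For a spine $e\subset X$, let $s(e)$ be its number of pages in $Z$. Counting walks $zxz'$ with $x\in X$ and $z,z'\in Z$, and using Lemma \ref{lbasic}(ii),
$$(2-o(1))k^4\le\sum_{x\in X}d_Z(x)^2\le|Z|^2+\min\Big\{|Z|^2,\sum_es(e)^2\Big\}+O(k^3).$$
This gives the first part of (i), and (iii) for $Y=Z$. It also gives $\sum_es(e)^2\ge(1-o(1))k^4$.

Let $s^*(x)=\max_{e\ni x}s(e)$, or $0$ if there is no such spine. Since $\sum_{e\ni x}s(e)\le d_Z(x)$,
$$\sum_{x\in X}d_Z(x)\big(d_Z(x)-s^*(x)\big)\le\sum_{x\in X}d_Z(x)^2-2\sum_es(e)^2=o(k^4).$$
Hence both $d_Z(x)$ and $s^*(x)$ are $(1+o(1))k$ outside a set $S\subset X$ of size $o(n)$. Each $x\in X\setminus S$ lies on exactly one spine $e$ with $s(e)\ge k/2$. As $e(S,Z)=o(k^3)$ by Cauchy--Schwarz, only $o(n)$ of these spines meet $S$. The others form the matching in (ii).

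Applying Lemma \ref{lbasic}(iii) to the edges of this matching gives the upper bound in (iii) for $Y=X$. The remaining claims follow from
$$(4-o(1))k^4\le\sum_{z\in Z}d_X(z)^2\le\sum_{x,x'\in X}p(x,x')+O(k^3)\le(4+o(1))k^4.$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{pstab}]
Apply Lemma \ref{ltight}. The matching in Lemma \ref{lapprox}(ii) and its pages in $Z$ form $(1-o(1))k^3$ triangles. Two disjoint spines cannot have two common pages, by Lemma \ref{lbasic}(ii) if the pages are nonadjacent, and because a spoke lies in one triangle if they are adjacent. So these triangles form the double of a partial linear space.
\end{proof}

\section{The exact structure}

By Reiman's inequality \cite{Re}, which is a count of pairs of points, the number $\tau$ of incidences between $m$ points and $\ell$ lines satisfies $\tau(\tau-\ell)\le\ell m(m-1)$. We shall prove such an inequality for $G$, with an additional term measuring how far its vertices are from typical. We first record its numerical content.

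\begin{lemma}\label{lnum}
Let $m=k^2-j$ and $\ell=k^2+2j$, where $j=o(k^2)$ is real. If $\tau(\tau-\ell)\le\ell(m(m-1)-D)$ with $D\ge0$, then
\begin{align*}
\tau&\le\Lambda(n)-\tfrac38k+j-(\tfrac32-o(1))j^2/k-(\tfrac12-o(1))D/k+o(k)\\
&\le\Lambda(n)-\tfrac5{24}k-(\tfrac12-o(1))D/k+o(k).
\end{align*}
\end{lemma}

\begin{proof}
Since $\ell m^2=k^6-3k^2j^2+2j^3$, the assumption gives
$$(\tau-\ell/2)^2\le k^6-(3-o(1))k^2j^2-(\tfrac34-o(1))k^4-(1-o(1))k^2D.$$
Now use $s\le(s^2+k^6)/(2k^3)$ with $s=\tau-\ell/2$, and then maximize over $j$.
\end{proof}

In the next three lemmas we assume that
\begin{equation}\label{eassume}
t(G)\ge\Lambda(n)-\tfrac14\sqrt n\qquad\mbox{and}\qquad t(v)\ge k/4\quad\mbox{for all }v.
\end{equation}
Put $R(v)=\{w:p(v,w)>0\}$ and $W(v)=\sum_wp(v,w)$. By Lemma \ref{lbasic}, $d(v)\ge k/4$ and $d(v)(k/4-3)\le W(v)\le2n$. So all degrees are $\Theta(k)$, and
\begin{equation}\label{eW}
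W(v)=\sum_{u\sim v}d(u)-O(k)\ge k^2/17.
\end{equation}
Given a partition $X\cup Z$, call an edge \emph{inner} if its ends lie in the same class.

\begin{lemma}\label{lsides}
There is a tight partition in which every vertex $v$ lies on $o(k)$ inner edges, and all but $o(n)$ vertices of $R(v)$ lie in the class of $v$.
\end{lemma}

\begin{proof}
Take any tight partition. For $S'\subset Z$ we have $\sum_{x\in X}d_{S'}(x)=2k|S'|+o(k^3)$ by Lemma \ref{lapprox}(i), and $\sum_{x\in X}d_{S'}(x)^2\le2|S'|^2+O(k^3)$ by Lemma \ref{lbasic}. Hence $\sum_{x\in X}(d_{S'}(x)-|S'|/k)^2=o(k^4)$, and
$$e(S,S')=|S||S'|/k+o(k^3)\qquad\mbox{for all }S\subset X,\ S'\subset Z.$$
By Lemma \ref{lbasic}(iii), an edge inside $R(v)$ forms a triangle with a neighbor of $v$, so $e(R(v))=O(k^2)$. As $|R(v)|\ge k^2/34$, it follows that one of the classes contains all but $o(n)$ vertices of $R(v)$. Move $v$ to this class, simultaneously for all $v$. By Lemma \ref{lapprox}(iii) only $o(n)$ vertices change class. The new partition is thus tight and has the second property.

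Suppose that $v$ has $r$ neighbors $u$ in its own class $Y$. They give at least $rk/4$ walks $vuw$. By the second property and Lemma \ref{lapprox}(i), all but $o(k^2)$ of these walks end at a vertex $w\in Y$ with at least $k/2$ neighbors outside $Y$. So the $r$ vertices $u$ start at least $rk^2/8-o(k^3)$ walks of length two that end outside $Y$. Each vertex of $Y$ starts only $o(k^2)$ such walks, and hence $r=o(k)$.
\end{proof}

Fix this partition. By Lemmas \ref{lapprox}(iii) and \ref{lbasic}(iii),
\begin{equation}\label{ecap}
W(x)\le(2+o(1))k^2\ \mbox{ for }x\in X,\qquad W(u)+W(v)\le(2+o(1))k^2\ \mbox{ for each edge }uv\subset Z.
\end{equation}
Let $\eta>0$ be a sufficiently small constant, on which the $o(\cdot)$ terms may depend, and put
$$B_0=\{x\in X:W(x)<(2-\eta)k^2\}\cup\{z\in Z:|d(z)-2k|>\eta k\}.$$
By Lemma \ref{lapprox}, $|B_0|=o(n)$. Starting from $B_0$, repeatedly add a vertex with at least $\eta k$ neighbors in the current set, and let $B$ be the final set. A set of $2|B_0|$ vertices spans only $o(k)|B_0|$ edges, by Lemma \ref{lbasic}(iv). Therefore
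\begin{equation}\label{eB}
|B|\le2|B_0|\qquad\mbox{and}\qquad e(B)=o(k)|B|.
\end{equation}
Call the vertices outside $B$ \emph{good}. Let $M$ be the set of edges joining two good vertices of $X$, let $X_0$ be the set of their ends, and let $X_1=X\setminus X_0$.

\begin{lemma}\label{lgood}
(i) A good vertex of $X$ has degree $(1+O(\eta))k$, and a good vertex of $Z$ lies on no inner edge.

\noindent (ii) The edges of $M$ are components of $G[X]$, and $|X_1|=O(|B|)$.

\noindent (iii) $t(G)\le\frac12e(X,Z)+o(k)|B|$.
\end{lemma}

\begin{proof}
All but $O(\eta k)$ neighbors of a good vertex are good and lie in the other class. For a good $x\in X$ we have $W(x)=(2+O(\eta))k^2$, so (\ref{eW}) gives $d(x)=(1+O(\eta))k$. For a good $z\in Z$ it then gives $W(z)=(2+O(\eta))k^2$. By (\ref{eW}) and (\ref{ecap}), $z$ has no neighbor in $Z$. This proves (i).

Let $xy$ be an inner edge with $x\in X$ good. If $p(x,w)=2$, then the two middle vertices are adjacent, so one of them is not a good vertex of $Z$. There are thus only $O(\eta k^2)$ such vertices $w$, and hence $|X\setminus R(x)|=O(\eta k^2)$. By Lemma \ref{lbasic}(iii), a nondegenerate walk $yuw$ with $u\notin N(x)$ ends outside $R(x)$. So there are $O(\eta k^2)$ such walks, and $|N(y)\setminus N(x)|=O(\eta k)$. We conclude that
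\begin{equation}\label{ebig}
xy\mbox{ is a spine with at least }d(y)-O(\eta k)\ge k/5\mbox{ pages}.
\end{equation}

If $y$ is good as well, then the pages of $xy$ include all but $O(\eta k)$ neighbors of each end, so by (\ref{ebig}) neither end lies on another inner edge. A good $x\in X_1$ has a good neighbor $z\in Z$, and the third vertex of a triangle on $xz$ lies in $X\cap B$. By (\ref{ebig}), each vertex of $B$ arises in this way from $O(1)$ vertices $x$. This proves (ii).

By (i) and (\ref{ebig}), an inner edge that lies in at most two triangles has both ends in $B$. So at most $2e(B)$ triangles contain such an edge. Every other triangle has an inner spine and two spokes between $X$ and $Z$. As a spoke lies in just one triangle, (iii) follows from (\ref{eB}).
\end{proof}

\begin{lemma}\label{lmain}
Under assumption (\ref{eassume}), $t(G)\le\Lambda(n)-(\frac5{24}-o(1))k$, and $G$ is the double of a partial linear space whose set of lines is $Z$.
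\end{lemma}

\begin{proof}
Write $|X|=2m$, $|Z|=\ell$ and $e(X,Z)=2\tau$, and define
$$D=2\sum_{x\in X_1}\max\{2k^2-W(x),0\}+\sum_{z\in Z\cap B}(d(z)-2k)^2.$$
Every vertex of $B_0$ contributes at least $\eta^2k^2$ to $D$. So by (\ref{eB}), an error of size $o(k^2)|B|$ is $o(1)D$.

Apply Lemma \ref{lbasic}(iii) to the edges of $M$. It shows that $\sum_{x\in X_0}p(x,w)$ is at most $|X_0|-2$ for $w\in X_0$, and at most $\min\{|X_0|,W(w)\}$ for $w\in X_1$. The pairs inside $X_1$ contribute at most $2|X_1|^2=o(k^2)|B|$. Since $|X_0|=(2+o(1))k^2$, we obtain
$$\sum_{x,w\in X}p(x,w)\le4m(m-1)-2\sum_{x\in X_1}\max\{2k^2-W(x),0\}+o(k^2)|B|.$$
By Lemma \ref{lgood}(iii), the number of degenerate walks $xzw$ with $x,w\in X$ and $z\in Z$ is at most $2\tau+2t(G)\le4\tau+o(k)|B|$. As $2\tau/\ell=(2+o(1))k$, the number of all such walks is
$$\sum_{z\in Z}d_X(z)^2=\frac{4\tau^2}\ell+\sum_{z\in Z}\Big(d_X(z)-\frac{2\tau}\ell\Big)^2\ge\frac{4\tau^2}\ell+\sum_{z\in Z\cap B}(d(z)-2k)^2-o(k^2)|B|.$$
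Together these estimates give $\tau(\tau-\ell)\le\ell\big(m(m-1)-(\frac14-o(1))D\big)$. By Lemmas \ref{lnum} and \ref{lgood}(iii),
$$t(G)\le\Lambda(n)-\tfrac5{24}k-(\tfrac18-o(1))D/k+o(k).$$
This proves the first assertion. Since $\frac14\sqrt n=\frac{\sqrt3}4k$ and $8(\frac{\sqrt3}4-\frac5{24})<1.8$, it also shows that
\begin{equation}\label{eD}
D\le1.8k^2.
\end{equation}
In particular $|B|=O(\eta^{-2})$.

Suppose that $uv$ is an edge inside $Z$. Both its ends are in $B$, and all but $o(k)$ of their neighbors are good vertices of $X$. By (\ref{eW}), (\ref{ecap}) and Lemma \ref{lgood}(i), $d(u)+d(v)\le(2+O(\eta))k$. Then $D\ge\frac12(4k-d(u)-d(v))^2\ge(2-O(\eta))k^2$, contrary to (\ref{eD}). So $Z$ is independent.

Suppose that $yxy'$ is a path inside $X$. Its three vertices are in $X_1$, by Lemma \ref{lgood}(ii). They have at most one common neighbor, since two of them, $u$ and $u'$, would give the $5$-cycle $yuy'u'x$. Consider the nondegenerate $2$-walks from $x,y,y'$ whose middle vertex is in $Z$ and is not this common neighbor. This omits only $o(k^2)$ walks. By Lemma \ref{lbasic}(ii), a given $w\in X$ is reached at most once from each of the three vertices, and by Lemma \ref{lbasic}(iii) it is not reached from all three. Hence
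$$W(x)+W(y)+W(y')\le2|X|+o(k^2)=(4+o(1))k^2.$$
This gives $D\ge(4-o(1))k^2$, again contrary to (\ref{eD}).

Thus the inner edges form a matching in $X$. As every vertex and every edge lies in a triangle, this matching covers $X$, and matched vertices have the same neighbors in $Z$. By Lemma \ref{lbasic}(ii), two matched pairs have at most one common neighbor. Hence $G$ is a double.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tstruct}]
Delete the edges lying in no triangle. As long as the current graph, on $n'$ vertices, has a vertex in fewer than $\frac14\sqrt{n'/3}$ triangles, delete it, together with the edges that no longer lie in a triangle. For large $n'$ we have $\Lambda(n')-\Lambda(n'-1)\ge\frac12\sqrt{n'/3}$, so each step increases the number of triangles minus $\Lambda(n')$ by at least $\frac14\sqrt{n'/3}$. By Lemma \ref{ltight} the process stops after $o(n)$ steps.

If at least one step was made, then the final graph satisfies (\ref{eassume}) and has at least $\Lambda(n')-(\frac{\sqrt3}4-\frac14)k$ triangles. As $\frac{\sqrt3-1}4<\frac5{24}$, this contradicts Lemma \ref{lmain}. So no step was made, and Lemma \ref{lmain} applies to $G$ itself.
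\end{proof}

\begin{remark}\label{rgadget}
In the double of an affine plane of order $q$, delete one line $L$ and add two adjacent vertices, both joined to one chosen copy of each point of $L$. Once $L$ is deleted, these copies are at distance at least $4$ from each other, so no $C_5$ is created. The new graph is not a double. It has $n=3q^2+q+1$ vertices and $q^3+q^2=\Lambda(n)-(\frac{17}{24}+o(1))k$ triangles, and $\frac{17}{24}k<0.409\sqrt n$.
\end{remark}

\section{Projective and affine planes}

Put $N_q=q^2+q+1$. Direct expansion gives
\begin{equation}\label{eplanes}
(q+1)N_q=\Lambda(3N_q)-(\tfrac38+o(1))q,\qquad q^3+q^2=\Lambda(3q^2+q)-(\tfrac5{24}+o(1))q.
\end{equation}
As $\frac38<\frac{\sqrt3}4$, both numbers exceed the threshold in Theorem \ref{tstruct}.

\subsection{Proof of Theorem \ref{texact}}

The doubles of the two planes have the stated numbers of vertices and triangles. Moreover, no edge can be added to them without creating a $C_5$, since any two nonadjacent vertices are joined by a path of length four. For two points, go through a point off their line. For two lines, go through a line meeting them in distinct points. From a point to a line not containing it, go first to the other copy of the point.

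By Theorem \ref{tstruct} it therefore suffices to consider a partial linear space with $m=(1+o(1))q^2$ points and $\ell=n-2m$ lines, whose number $\tau$ of incidences is at least the claimed bound, and to show that it is the appropriate plane.

We start with part (ii). Write $m=q^2+i$, $\ell=q^2+q-2i$ and $\tau_0=q^3+q^2$. Then
$$\tau_0(\tau_0-\ell)-\ell m(m-1)=i(q^2+q)+i^2(3q^2-q-2+2i),$$
which is positive for every nonzero integer $i=o(q^2)$. So Reiman's inequality forces $i=0$ and $\tau=\tau_0$, and it holds with equality. This means that every line has $q$ points and every two of the $q^2$ points lie on a line. Hence the space is an affine plane.

In part (i) Reiman's inequality leaves a gap of about $q/6$. We close it by using the fact that degrees are integers, first in the manner of Roman \cite{Ro}. Write $m=N_q-j$ and $\ell=N_q+2j$, and let now $\tau_0=(q+1)N_q$. The first bound in Lemma \ref{lnum}, with (\ref{eplanes}), gives $j\le q$. With $\binom s2=s(s-1)/2$, which is nonnegative for all integers $s$, we have
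\begin{equation}\label{eint}
\binom r2=qr-\binom{q+1}2+\binom{q+1-r}2.
\end{equation}
If $j<0$, apply (\ref{eint}) to the degrees of the points and count pairs of lines. This gives
$$q\tau\le\binom\ell2+m\binom{q+1}2=q\tau_0-|j|\big(\tfrac32N_q-2|j|-\tfrac12\big)<q\tau_0,$$
which is impossible. So $0\le j\le q$.

For a line $L$ with $|L|$ points put $\sigma(L)=q+1-|L|$, and write the degree of a point $x$ as $q+1+\rho(x)$. Since $\tau\ge\tau_0$,
\begin{equation}\label{esums}
\sum_L\sigma(L)\le2j(q+1),\qquad\sum_x\rho(x)\ge j(q+1).
\end{equation}
Applying (\ref{eint}) to the lines and counting pairs of points, we get
\begin{equation}\label{esigma}
\sum_L\binom{\sigma(L)}2\le\binom m2+\ell\binom{q+1}2-q\tau_0=\binom j2.
\end{equation}
Finally, the lines through $x$ cover at most $m-1$ other points, so
\begin{equation}\label{epoint}
\sum_{L\ni x}\sigma(L)\ge q\rho(x)+j.
\end{equation}

\underline{Case 1}: $3\le j\le q$. If $\rho(x)\ge1$, then by (\ref{epoint})
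$$\sum_{L\ni x}(\sigma(L)-1)\ge(\rho(x)-1)(q-1)+j-2\ge(j-2)\rho(x).$$
Sum this over all such points. A line with $\sigma(L)\ge2$ has at most $q-1$ points, and $\sigma(L)-1\le\binom{\sigma(L)}2$. So (\ref{esums}) and (\ref{esigma}) give $(j-2)j(q+1)\le(q-1)\binom j2$, which is false for $j\ge3$.

\underline{Case 2}: $j\in\{1,2\}$. By (\ref{esigma}), $\sigma(L)\in\{0,1\}$ for all lines but at most one, for which $\sigma(L)\in\{-1,2\}$. Call $L$ short if $\sigma(L)>0$. By (\ref{esums}) there are at most $4q+5$ short lines, and by (\ref{epoint}) a point $x$ lies on at least $q\rho(x)$ of them. Thus $\rho(x)\le4$ for all $x$, and by (\ref{esums}) at least five points have $\rho(x)\ge1$. These five points lie on at least $5q-10$ distinct short lines, a contradiction.

\underline{Case 3}: $j=0$. By (\ref{esums}) and (\ref{esigma}), each of the $N_q$ lines has $q+1$ points. The lines then cover all pairs of the $N_q$ points, so the space is a projective plane. \hfill$\Box$

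\subsection{Proof of Theorem \ref{tall}}

If an extremal graph has fewer than $\Lambda(n)-\frac14\sqrt n$ triangles, then the bound in (i) holds. Otherwise it follows from Theorem \ref{tstruct}, Reiman's inequality and Lemma \ref{lnum}. By (\ref{eplanes}), the doubles of affine planes show that the constant is best possible.

For (ii), let $q$ be the least prime power with $q\ge k$, and put $h=q+\frac12-k$. Then $\frac12\le h=o(k)$ and $N_q=(k+h)^2+\frac34$. From a projective plane of order $q$ keep all lines and $\lfloor(n-N_q)/2\rfloor$ points. The double has at most $n$ vertices, and so
\begin{equation}\label{elower}
ex(n,K_3,C_5)\ge\big(k+h+\tfrac12\big)\big(k^2-kh-\tfrac12h^2-1\big)=\Lambda(n)-O(kh^2).
\end{equation}
Note that the terms of order $k^2h$ cancel.

Baker, Harman and Pintz \cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime for all large $x$, so $kh^2=O(n^{1.025})$. Jia \cite{Jia} proved that for every fixed $\epsilon>0$ the interval $[x,x+x^{1/20+\epsilon}]$ contains a prime for all integers $x$ outside a set of density zero. Each integer $x$ equals $\lceil k\rceil$ for $O(x)$ values of $n$. So for a set of $n$ of density one we have $h=O(k^{0.06})$ and $kh^2=O(n^{0.56})$. \hfill$\Box$

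\section{Concluding remarks and open problems}

\begin{itemize}
\item We have not determined $ex(n,K_3,C_5)$ for every large $n$. By Theorem \ref{texact}, doing so would decide for which large $q$ there is a projective plane of order $q$.

\item One may still ask whether for every large $n$ some extremal graph is a double. The change in Remark \ref{rgadget} can be made for both copies of the points of $L$ at once, which gains $|L|$ triangles for three extra vertices. This suggests testing the question on values of $n$ slightly above $3(q^2+q+1)$.

\item By (\ref{elower}), the formula $ex(n,K_3,C_5)=(n/3)^{3/2}+n/6+o(n)$ holds for all $n$ if the gap following a prime $p$ is $o(\sqrt p)$, as is conjectured. It would be interesting to prove the formula unconditionally. The analogous formula $ex(n,C_4)=\frac12n^{3/2}+\frac14n+o(n)$, proposed by Erd\H{o}s, was disproved by Ma and Yang \cite{MY}.

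\item Theorem \ref{texact} needs some lower bound on $q$. Four copies of $K_4$ with a common vertex have $13$ vertices and $16$ triangles, whereas the double of the affine plane of order $2$ has $14$ vertices and $12$ triangles. Our proof uses the removal lemma of \cite{CFSZ} and gives no reasonable value for this lower bound.
\end{itemize}

\end{document}
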